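\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Elekes--Szab\'o for polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Elekes--Szab\'o theorem in the rings $\Z/q\Z$, for hypersurfaces of any arity. Unless the hypersurface is locally the graph of addition, it admits a power saving on every grid that is neither concentrated in a residue class nor dense modulo a large unitary divisor of $q$. For $q=p^k$ neither hypothesis can be dropped, and the saving is uniform in $p$ and $k$. The main new ingredient is a Szemer\'edi--Trotter theorem modulo $p^2$ for two-parameter families of curves: incidences in characteristic $p$ that lift modulo $p^2$ obey the characteristic zero bound, with no restriction on size.
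\end{abstract}

\maketitle

\section{Introduction}

\subsection{History, and two special cases}
The theorems of Elekes and R\'onyai \cite{ER} and Elekes and Szab\'o \cite{ES} say that a complex surface contains $O(n^{2-\gamma})$ points of an $n\times n\times n$ grid, unless it is a disguised group law. One can take $\gamma=1/6$ \cite{RSZ}, and $\gamma=2/7$ over the reals \cite{SZ}. Bays and Breuillard \cite{BB} treated complex varieties of any arity and dimension. Chernikov, Peterzil and Starchenko \cite{CPS} extended the theorem to $o$-minimal structures and to stable structures with a distal expansion, and asked of the ambient structure essentially one thing: a bound of Szemer\'edi--Trotter type.

Such bounds fail in finite rings, where the whole ring is a grid on which every polynomial operation is closed. The question is whether obstructions of this kind are the only ones. Over finite fields, large sets were studied in \cite{BT,Tao}. For small sets, Lewko \cite{Lew} and independently Miao and Xie \cite{MX} recently proved the sharp point-line incidence bound over $\F_p$, and Le Quang-Ham \cite{Le} extended it to two-parameter families of curves. For composite moduli the basic result is Bourgain's sum-product theorem \cite{Bo}. As far as we know, its nonlinear analogues were available only for particular polynomials and large sets, as in \cite{TTHV}.

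Throughout, $s\ge3$ and $F\in\Z[x_1,\dots,x_s]$ is irreducible over $\C$ and involves every variable. Let $Q\subseteq\C^s$ be its zero set. We call $F$ \emph{special} if there are discs $W_i\subseteq\C$ and injective holomorphic maps $\pi_i:W_i\to\C$ such that
\[
Q\cap\textstyle\prod_iW_i=\{x:\pi_1(x_1)+\dots+\pi_s(x_s)=0\}\ne\emptyset .
\]
This is the usual exceptional case over $\C$. We first state two results for prime powers.

\begin{thm*}[A]
Assume that $F$ is not special and $\kappa>0$. There is $\eps>0$ with the following property. Let $q=p^k\ge1/\eps$ be a prime power, let $n\le q^{1-\kappa}$, and let $A_1,\dots,A_s\subseteq\Z/q\Z$ have size at most $n$. Assume that for $i<s$ and $\eps k\le j\le k$, no class modulo $p^j$ contains more than $p^{-\kappa j}n$ elements of $A_i$. Then at most $n^{s-1}q^{-\eps}$ tuples in $A_1\times\dots\times A_{s-1}$ extend to a zero of $F$ in $A_1\times\dots\times A_s$.
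\end{thm*}

\begin{thm*}[B]
Assume that $F$ is not special. Let $p$ be a prime and let $A_1,\dots,A_s\subseteq\Z/p^2\Z$ have size at most $n$. If the elements of each $A_i$ are distinct modulo $p$, then $F$ has $O_F(n^{s-1-\gamma})$ zeros in $A_1\times\dots\times A_s$, where $\gamma=1/3$ for $s\ge4$ and $\gamma=1/6$ for $s=3$.
\end{thm*}

\begin{rem}
The exponents in Theorem (B) are those of \cite[Theorem (A)]{CPS} over the reals, and $n=p$ is allowed. So the full grid $\F_p^s$, which is the counterexample in characteristic $p$, loses a power of $p$ however one lifts it modulo $p^2$.
\end{rem}

\begin{rem}
Neither hypothesis of Theorem (A) can be dropped. Take $F=x_s-f(x_1,\dots,x_{s-1})$. The sets $A_i=\Z/q\Z$ give no saving. For $q=p^2$, neither do the progressions $a_i+p\{-m,\dots,m\}$ around an integer zero $a$ of $F$, on which the congruence is linear.

We count projections because a congruence has many trivial solutions near a singular point. The zeros at which $\partial F/\partial x_s$ is a unit project at most $(\deg F)$-to-one, so Theorem (A) bounds their number as well.
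\end{rem}

\subsection{The Elekes--Szab\'o principle modulo $q$}
For a general modulus, the role of general position is played by the following condition. A divisor $m$ of $q$ is \emph{unitary} if it is coprime to $q/m$.

\begin{defn}\label{def:adm}
A set $A\subseteq\Z/q\Z$ is \emph{$(n,\kappa,\eps)$-admissible} if $|A|\le n$ and:
\begin{enumerate}
\item[(i)] for every divisor $m\ge q^\eps$ of $q$, no class modulo $m$ contains more than $m^{-\kappa}n$ elements of $A$;
\item[(ii)] for every unitary divisor $m\ge q^\eps$ of $q$, the set $A$ meets at most $m^{1-\kappa}$ classes modulo $m$.
\end{enumerate}
\end{defn}

\subsection{Main theorem}

\begin{thm*}[C]
Assume that $F$ is not special and $\kappa>0$. There is $\eps>0$ such that the following holds for every integer $q\ge1/\eps$ and every $n$. If $A_1,\dots,A_{s-1}\subseteq\Z/q\Z$ are $(n,\kappa,\eps)$-admissible and $|A_s|\le n$, then at most $n^{s-1}q^{-\eps}$ tuples in $A_1\times\dots\times A_{s-1}$ extend to a zero of $F$ in $A_1\times\dots\times A_s$.
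\end{thm*}

For a prime power, (ii) says only that $|A|\le q^{1-\kappa}$, so Theorem (A) is a special case. For other moduli, (ii) is stronger than the size condition in Bourgain's theorem, and we do not know whether it can be weakened (Problem \ref{prob}). We do not compute $\eps$. The case of prime $q$ follows readily from \cite{Le}, and we claim no novelty for it.

\subsection{Outline of the paper}

\subsubsection{Incidences modulo $p^2$ (Section \ref{sec:inc})}
We prove the following.

\begin{thm*}[D]
\textup{(Theorem \ref{thm:inc})} Take $n$ points and $N$ members of a two-parameter family of curves of bounded degree in $\F_p^2$. Lift each point, and each curve, arbitrarily modulo $p^2$, keeping the degrees bounded. Then $O((nN)^{2/3}+n+N)$ of the regular incidences survive.
\end{thm*}

The proof starts from Lewko's method of interpolation and contact multiplicities. That method is blocked by a surface defined by Frobenius, of the kind used by St\"ohr and Voloch \cite{SV}. We lift the equation of this surface and divide it by $p$. This gives a new coordinate, which satisfies a differential equation with no separable algebraic solution. We then run the method again with this coordinate. Dividing a lift of Frobenius by $p$ is an idea familiar from Deligne--Illusie \cite{DI} and Buium \cite{Bu}. Langer \cite{La} used liftability modulo $p^2$ to obtain inequalities for line arrangements.

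\subsubsection{Prime powers (Section \ref{sec:pp})}
We follow a grid with no power saving digit by digit. Inside a small cell the congruence is linear, with a slope that varies from cell to cell, and Bourgain's theorem applies. A similar linearization underlies the real discretized Elekes--R\'onyai theorem of Raz and Zahl \cite{RZ}. This suffices when $k$ is large. When $k$ is bounded it does not exclude a grid that fills out the leading digits and then stops, and Theorem (D) does.

\subsubsection{Arbitrary moduli (Section \ref{sec:all})}
We reduce to arity four, using Cauchy--Schwarz for $s=3$ as in \cite{RSZ,CPS}. We then select prime power factors of $q$ one at a time and apply Section \ref{sec:pp} to each.

\section{Zarankiewicz-type bounds modulo $p$ and $p^2$}\label{sec:inc}

For a polynomial $H(x,y)$, where $x=(x_1,x_2)$ and $y=(y_1,y_2)$, let
\[
\Delta_H=\det\begin{pmatrix}0&H_{y_1}&H_{y_2}\\ H_{x_1}&H_{x_1y_1}&H_{x_1y_2}\\ H_{x_2}&H_{x_2y_1}&H_{x_2y_2}\end{pmatrix}.
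\]
A zero of $H$ is \emph{regular} if $H_{x_2}H_{y_2}\Delta_H\ne0$ there. For the family of lines $H=x_2-y_1x_1-y_2$, every zero is regular. In this section all constants depend only on $d$.

\begin{thm}\label{thm:inc}
Let $H\in\F_p[x,y]$ have degree at most $d$, and let $L\subseteq\F_p^2$ have size $N$.
\begin{enumerate}
\item If $P\subseteq\F_p^2$ has size $n$, then $P\times L$ contains $O((nN)^{2/3}+n+N+nN/p)$ regular zeros of $H$.
\item Let $P\subseteq(\Z/p^2\Z)^2$ consist of $n$ points with distinct reductions modulo $p$. For each $b\in L$, let $h_b\in(\Z/p^2\Z)[x]$ be any polynomial of degree at most $d$ that reduces to $H(x,b)$. The number of pairs $(a,b)\in P\times L$ such that $h_b(a)=0$ and $(\bar a,b)$ is a regular zero of $H$ is $O((nN)^{2/3}+n+N)$.
\end{enumerate}
\end{thm}

Part (1) is essentially contained in \cite{Le}. We include a proof, since part (2) builds on it.

\subsection{Setup}
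We may assume that $n,N\ge1$ and that $p$ is large. Let $\kk=\overline{\F}_p$, and let $Y\subseteq\mathbb A^4_\kk$ be the variety of regular zeros. Both $(x_1,y_1,y_2)$ and $(x_1,x_2,y_1)$ are \'etale coordinates on $Y$. Put
\[
\mu=H_{y_1}/H_{y_2},\qquad U=\partial_{y_1}-\mu\,\partial_{y_2},\qquad V=\partial_{x_1}-(H_{x_1}/H_{x_2})\,\partial_{x_2}.
\]
Both derivations kill $H$, and expanding the determinant gives
\begin{equation}\label{eq:curv}
V\mu=-\Delta_H/(H_{x_2}H_{y_2}^2).
\end{equation}

For $a\in P$ let $\alpha_a$ be the fibre $x=\bar a$ of $Y$. The field $U$ is tangent to it. A \emph{branch} is an irreducible component $\beta$ of a fibre $y=b$ of $Y$, with $b\in L$. There are at most $dN$ branches and they are disjoint. Each is open in an irreducible plane curve of degree at most $d$, and $x_1$ is nonconstant on it. Let $r_\beta$ be the number of counted pairs on $\beta$, so that $r_\beta\le dp$.

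\begin{prop}\label{prop:rich}
There are $c,r_0>0$ such that for $r\ge r_0$ we have
\[
\sum_{\beta:\ r_\beta\ge r}r_\beta=O(n^2/r^2+n)
\]
provided that either \textup{(a)} $n\le cpr$, or \textup{(b)} we are in part (2) and $cpr<n\le pr^{3/2}$.
\end{prop}

This implies Theorem \ref{thm:inc}, since the remaining branches contribute at most $dNr$. For (2) take $r=\max\{r_0,(n^2/N)^{1/3}\}$. Then $n\le pr^{3/2}$, because $N\le p^2$. For (1), increase $r$ to $n/(cp)$ if necessary.

In the proof we consider only branches with $r_\beta\ge r$, and assume there is one. Put
\[
D=\lfloor r/3d\rfloor,\qquad j_\beta=\lfloor r_\beta/9d^2\rfloor<p .
\]
Let $K$ be the algebraic closure of $\kk(x_1)$. The \emph{slice} of a subvariety of $\mathbb A^4$ is its geometric generic fibre over the $x_1$-line. It lies in $\mathbb A^3_K$, with coordinates $x_2,y_1,y_2$. Choose a point $z_\beta$ in the slice of each branch. These points are distinct.

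\begin{lem}\label{lem:deg}
Let $\D\subseteq Y$ be an irreducible surface to which $U$ is tangent, and on which $x_1,x_2$ are algebraically independent. If a nonzero polynomial $R(x_1,y)$ of degree $e$ in $y$ vanishes on $\D$, then $e\ge p/d$.
\end{lem}

\begin{proof}
We may assume $R$ irreducible. It has positive degree in $y$, so it stays irreducible in $\kk(x)[y]$. It does not divide $H$, since it would then divide $H_{x_2}$, which has no zero on $Y$. By B\'ezout, $[\kk(\D):\kk(x)]\le de$. On the other hand $U$ kills $\kk(x)$ and $Uy_1=1$. So the minimal polynomial of $y_1$ over $\kk(x)$ has zero derivative, and its degree is at least $p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rich}(a)}\label{ss:tame}
Let $e=\lceil 2dn/(D+1)\rceil=O(n/r+1)$. For $c$ small, $e<p/d$. Vanishing on one $\alpha_a$ imposes at most $d(e+1)$ linear conditions on polynomials $R(x_1,y)$ of degree at most $D$ in $x_1$ and at most $e$ in $y$. There are $(D+1)\binom{e+2}2>dn(e+1)$ coefficients. So some nonzero $R$ vanishes on every $\alpha_a$, and we may take it squarefree.

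Every $U^iR$ also vanishes on every $\alpha_a$. Moreover $H_{y_2}^{2i}U^iR$ is a polynomial of degree at most $D+2di$ in $x$. For $i<j_\beta$ we have $d(D+2di)<r_\beta$, so by B\'ezout $U^iR$ vanishes on $\beta$.

On the slice of $Y$ use the local coordinates $t=y_1-y_1(z_\beta)$ and $u=x_2-x_2(z_\beta)$, in which $U=\partial_t$. Since $j_\beta<p$, both $R$ and $UR$ lie in the ideal $(t^{j_\beta-1},u)$ at $z_\beta$. So if $z_\beta$ is an isolated common zero of $H$, $R$ and $H_{y_2}UR$, its multiplicity is at least $j_\beta-1$. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, the branches of this kind contribute $O(e^2)$ to $\sum r_\beta$.

Any other branch $\beta$ lies in a component $\D$ of $Y\cap\{R=0\}$ on which $UR$ vanishes. At most $de$ components dominate the $x_1$-line. As $R$ is squarefree and $(x_1,y)$ are \'etale coordinates, $R$ vanishes to order one along $\D$. Hence $U$ is tangent to $\D$. By Lemma \ref{lem:deg}, $\D$ maps into an irreducible curve $Z$ in the $x$-plane, and the image of $\beta$ is dense in $Z$.

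At most $d^2$ branches have dense image in a given $Z$. Indeed, fix a point $x$ common to their images. They all have the same tangent there, so their parameters $y$ solve $H=H_{x_1}-\sigma H_{x_2}=0$ for one value $\sigma$. These solutions are nonsingular, the Jacobian being $\pm\Delta_H/H_{x_2}$.

Finally, $h$ distinct irreducible curves of degree at most $d$ have at most $n+d^2h^2$ incidences with $n$ points. So these branches contribute $O(n+e^2)$. \qed

\subsection{The Frobenius surface}
Assume now that we are in case (b). Write $y^p=(y_1^p,y_2^p)$ and define
\[
\G=\{(x,y)\in Y:\ H(x,y^p)=0,\ H_{x_2}(x,y^p)\ne0\}.
\]
The Jacobian of $H(x,y)$ and $H(x,y^p)$ with respect to $(y_2,x_2)$ is triangular and invertible on $\G$. So $\G$ is a smooth surface with \'etale coordinates $(x_1,y_1)$. Since $U$ kills $H(x,y^p)$, it acts on $\G$ as $\partial/\partial y_1$. In particular $U^p=0$ on the function field of any component, and on its finite separable extensions.

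The surface $\G$ contains every branch, because $b^p=b$. It contains every $\alpha_a$, because $H(\bar a,y^p)=H(\bar a,y)^p$ and likewise for $H_{x_2}$.

Lift $H$ to $\tilde H\in\Z[x,y]$ of degree at most $d$, and lift $a$, $b$ and $h_b$ to the integers. Define polynomials over $\F_p$ by
\[
w_a(y)=\frac{\tilde H(a,y^p)-\tilde H(a,y)^p}{p},\qquad
w_b(x)=\frac{\tilde H(x,b^p)-h_b(x)}{p}\pmod p .
\]
Their degrees are at most $dp$ and $d$. At a counted pair, both $h_b(a)$ and $\tilde H(a,b)^p$ are divisible by $p^2$. Therefore
\begin{equation}\label{eq:agree}
w_a(b)=w_b(\bar a).
\end{equation}
This is the only use of the congruence modulo $p^2$. Differentiating $w_a$ and using $H=0$, we find that on $\alpha_a$
\begin{equation}\label{eq:ode}
Uw_a=g,\qquad\text{where }g=\sum_{i=1}^2y_i^{p-1}(Uy_i)\,H_{y_i}(x,y^p).
\end{equation}
The function $g$ is regular on $\G$ and does not depend on $a$.

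\begin{lem}\label{lem:cartier}
Let $\G_0$ be a component of $\G$ that contains a branch.
\begin{enumerate}
\item The equation $U\xi=g$ has no solution in any finite separable extension of $\kk(\G_0)$.
\item For $e\ge p$, there are at least $pe/2d$ monomials in $y$ of degree at most $e$ that are linearly independent over $\kk(x_1)$ in $\kk(\G_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the standard identity $U^{p-1}(f^{p-1}Uf)=f^{p-1}U^pf-(Uf)^p$. It is obtained by expanding $U^p(f^p)$ over $\Z$, grouping the terms into cyclic orbits, and dividing by $p$. As $U$ kills $H_{y_i}(x,y^p)$, it gives
\begin{equation}\label{eq:obs}
-U^{p-1}g=H_{y_1}(x,y^p)-\mu^pH_{y_2}(x,y^p).
\end{equation}
On a branch the right side equals $H_{y_2}\cdot(\mu-\mu^p)$. This is not identically zero, since $\mu$ is nonconstant on the branch by \eqref{eq:curv}. But $U\xi=g$ would give $U^{p-1}g=U^p\xi=0$.

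(2) We first show that $x_1,x_2$ are algebraically independent on $\G_0$. Otherwise $y_1$ is transcendental over $\kk(x)$. Put $z=y^p$, so that $H(x_1^p,x_2^p,z)=0$ and $H_{y_2}(x_1^p,x_2^p,z)\ne0$. Then the $\kk(x)$-derivation $d/dz_1$ extends to $\kk(x,z)$, with $dz_2/dz_1=-\mu^p$. Applying it to $H(x,z)=0$ shows that \eqref{eq:obs} vanishes, a contradiction.

By Lemma \ref{lem:deg}, the irreducible relation between $x_1,y_1,y_2$ on $\G_0$ has degree at least $p/d$ in $y$. Modulo such a relation, the polynomials of degree at most $e$ in $y$ span a space of dimension at least $pe/2d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rich}(b)}
Adjoin a variable $w$, and extend $U$ to $\G\times\mathbb A^1$ by $Uw=g$. Lift $\alpha_a$ to the graph of $w_a$, and lift each branch over $b$ to the graph of $w_b$. By \eqref{eq:ode}, $U$ is tangent to the lifted $\alpha_a$. By \eqref{eq:agree}, every counted incidence lifts. Put
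\[
\lambda=\Big\lceil\frac{6d^3n}{(D+1)p}\Big\rceil,\qquad e=\lambda p .
\]
In case (b) we have $\lambda=O(n/pr)=O(r^{1/2})$. So for $r_0$ large, $\lambda\le r/100d^2$. In particular $\lambda<p$ and $\lambda\le j_\beta/2$. Fix a component $\G_0$ as in Lemma \ref{lem:cartier}.

\emph{Interpolation.} Consider linear combinations $\varphi$ of the products $x_1^i\,\mathfrak m\,w^l$, where $i\le D$, $l\le\lambda$, and $\mathfrak m$ is one of the monomials from Lemma \ref{lem:cartier}(2). The polynomial $\varphi(\bar a_1,y,w_a(y))$ has degree at most $2de$. So vanishing on one lifted $\alpha_a$ imposes at most $3d^2e$ conditions. There are at least $(D+1)(\lambda+1)pe/2d>3d^2en$ coefficients. Hence some $\varphi$, nonzero in $\kk(\G_0)[w]$, vanishes on every lifted $\alpha_a$.

By induction, $\varphi_i=H_{y_2}^{2i}U^i\varphi$ is a polynomial in $x,y,w$. Its degree is at most $\lambda$ in $w$, at most $D+3di$ in $x$, and $e+O(ip)$ in $(x_2,y)$. It vanishes on every lifted $\alpha_a$. On a lifted branch it is a polynomial in $x$ of degree at most $D+3di+d\lambda$, with $r_\beta$ zeros. By B\'ezout,
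\begin{equation}\label{eq:van}
U^i\varphi\text{ vanishes on the lift of }\beta\text{ for all }i<j_\beta .
\end{equation}

\emph{A nonzero resultant.} Suppose that $\varphi$ has positive degree in $w$ over $\kk(\G_0)$. Its roots are separable, since $\lambda<p$. If $\xi$ is a root and $\varphi=(w-\xi)^l\chi$ with $\chi(\xi)\ne0$, then
\[
(U^l\varphi)(\xi)=l!\,(g-U\xi)^l\chi(\xi)\ne0
\]
by Lemma \ref{lem:cartier}(1). So a generic $\kk$-linear combination $\psi$ of $\varphi_1,\dots,\varphi_\lambda$ has no root in common with $\varphi$. Let $\rho=\operatorname{Res}_w(\varphi,\psi)$, formed with the degrees over $\kk(\G_0)$. If $\varphi$ has degree zero in $w$, let $\rho=\varphi$. In both cases $\rho$ is nonzero on $\G_0$, and it is given by a polynomial of degree $O(\lambda^2p)$ in $(x_2,y)$.

\emph{Multiplicities.} Let $\beta\subseteq\G_0$ be a branch over $b$, and put $j=j_\beta$. The local ring $\mathcal O$ of $\G_0$ along $\beta$ is a discrete valuation ring with uniformizer $t=y_1-b_1$, and $Ut=1$. Since $j<p$, we can integrate term by term to find $\xi\in\mathcal O$ with
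\[
\xi\equiv w_b\pmod t,\qquad U\xi\equiv g\pmod{t^{j-1}} .
\]
By induction, $U^i(\varphi(\xi))\equiv(U^i\varphi)(\xi)\pmod{t^{j-i}}$ for $i<j$. The right side is divisible by $t$, by \eqref{eq:van}. Hence $\varphi(\xi)\in t^j\mathcal O$, and then $(U^i\varphi)(\xi)\in t^{j-i}\mathcal O$. As $\rho$ lies in the ideal of $\mathcal O[w]$ generated by $\varphi_0,\dots,\varphi_\lambda$, we get $\rho\in t^{j-\lambda}\mathcal O$.

Thus $\rho$ vanishes to order at least $j_\beta/2$ at the point $z_\beta$ of the slice of $\G_0$. This slice is a smooth curve, of degree $\delta_0$ say, and $\rho$ is nonzero on each of its components. So $\sum_{\beta\subseteq\G_0}j_\beta=O(\lambda^2p\,\delta_0)$. The slice of $\G$ has total degree at most $d^2p$. Summing over the components gives
\[
\sum r_\beta=O(\lambda^2p^2)=O(n^2/r^2).\qquad\qed
\]

\section{Main theorem modulo prime powers}\label{sec:pp}

\subsection{Statement and conventions}
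We now write $(y_1,y_2)=(x_3,x_4)$ and $H_i=\partial H/\partial x_i$, and we put
\[
\Omega_H=H_1H_2H_3H_4\Delta_H .
\]
Up to sign, $\Omega_H$ is unchanged by exchanging $x_1$ with $x_2$, or $x$ with $y$. Residues are represented by integers, and $v$ is the $p$-adic valuation.

\begin{thm}\label{thm:pp}
For every $d$ and $\kappa>0$ there is $\eps>0$ with the following property. Let $q=p^k\ge1/\eps$, let $H\in\Z[x_1,\dots,x_4]$ have degree at most $d$, and let $B_i\subseteq\Z/q\Z$ have size at most $n_i$. Assume that $n_1\le q^{1-\kappa}$, and that for $\eps k\le j\le k$ no class modulo $p^j$ contains more than $p^{-\kappa j}n_1$ elements of $B_1$. Then
\[
\#\{a\in\textstyle\prod_iB_i:\ v(H(a))\ge(1-\eps)k,\ v(\Omega_H(a))\le\eps k\}\le q^{-\eps}(n_1n_2n_3n_4)^{3/4}.
\]
\end{thm}

Here and in Section \ref{sec:all} we argue along a sequence of counterexamples with $\eps\to0$, so that $q\to\infty$. We write $X\lesssim X'$ for $X\le q^{o(1)}X'$, uniformly in all auxiliary choices, and $X\approx X'$ if $X\lesssim X'\lesssim X$.

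\begin{lem}\label{lem:hensel}
Let $f_1,\dots,f_l$ be integer polynomials of degree at most $d$ in $l$ variables, with Jacobian determinant $J$. The points of $\Z^l$ at which $v(J)\le\tau$ and all $v(f_\nu)\ge i-\tau$ lie in at most $d^lp^{3l\tau}$ classes modulo $p^i$.
\end{lem}

\begin{proof}
This is trivial if $i\le3\tau$. Otherwise, by Hensel's lemma, each such point is congruent modulo $p^{i-2\tau}$ to a nonsingular common zero in $\Z_p^l$. There are at most $d^l$ of these.
\end{proof}

\subsection{The linear problem}

\begin{fact}[Bourgain {\cite[Theorem 1]{Bo}}]\label{fact:B}
For $0<\delta_1,\delta_2<1$ there are $\eps_0,\delta_3>0$ such that the following holds for all large $r$. Suppose that $T\subseteq\Z/r\Z$ has size less than $r^{1-\delta_1}$, and that $T$ meets more than $r_1^{\delta_2}$ classes modulo each divisor $r_1>r^{\eps_0}$ of $r$. Then $|T+T|+|T\cdot T|>r^{\delta_3}|T|$.
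\end{fact}

The next lemma is a standard kind of consequence; compare \cite{Bo2}. We use the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa calculus as in \cite[Chapters 2 and 6]{TV}. Let $\mathsf E_t(S,S')$ count the solutions of $u_1-u_2=t(u_1'-u_2')$ with $u_i\in S$ and $u_i'\in S'$.

\begin{lem}\label{lem:lin}
Let $r=p^m$, where $q^c\le r\le q$ for a fixed $c>0$. Let $S_1,S_2\subseteq\Z/r\Z$ have size $\approx M$. Let $(t_\theta)_{\theta\in\Theta}$ be a family of units such that, for $i\le m$, the proportion of them in any class modulo $p^i$ is $\lesssim p^{-\kappa i}$. Assume $\mathsf E_{t_\theta}(S_1,S_2)\gtrsim M^3$ for all $\theta$. Then for some $0\le i\le m$ we have $M\approx p^{m-i}$, and one class modulo $p^i$ contains $\gtrsim M$ elements of $S_2$.
\end{lem}

\begin{proof}
For sets of size $\approx M$ write $X\sim X'$ if $|X-X'|\lesssim M$. By Ruzsa's inequalities this relation is symmetric and transitive, and it is unaffected by replacing $X'$ with $-X'$. It is preserved by dilating both sets by a unit, and by passing to subsets of size $\approx M$.

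Balog--Szemer\'edi--Gowers gives $X_\theta\subseteq S_1$ and $X'_\theta\subseteq S_2$ with $X_\theta\sim t_\theta X'_\theta$. Apply Cauchy--Schwarz to the sets $X_\theta\times X_\theta'$. We get an index $\theta_0$ such that, for $\gtrsim|\Theta|$ indices $\theta$, both $X_\theta\cap X_{\theta_0}$ and $X'_\theta\cap X'_{\theta_0}$ have size $\approx M$. Put $S=X'_{\theta_0}$. For these $\theta$,
\[
t_\theta S\sim t_\theta X'_\theta\sim X_\theta\sim X_{\theta_0}\sim t_{\theta_0}S .
\]
So $S\sim tS$ for all $t$ in a set $T$ that meets $\gtrsim p^{\kappa i}$ classes modulo each $p^i$.

Call $t$ \emph{good} if $tS$ is covered by $\lesssim1$ translates of $S-S$. By Ruzsa's covering lemma, $0$, $1$ and the elements of $T$ are good, and $2S-2S$ is covered by $\lesssim1$ translates of $S-S$. So sums and products of boundedly many good elements are good. Fix $\delta>0$ and apply Fact \ref{fact:B} boundedly many times, starting from $T\cup\{0,1\}$. We obtain at least $r^{1-\delta}$ good elements.

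A good $t$ has $|S+tS|\lesssim M$, and hence $\mathsf E_t(S,S)\gtrsim M^3$. Let $M_i$ be the largest number of elements of $S$ in one class modulo $p^i$. If $u_1'-u_2'$ generates the ideal $(p^i)$, the equation $u_1-u_2=t(u_1'-u_2')$ forces $p^i\mid u_1-u_2$ and has at most $p^i$ solutions $t$. Therefore
\[
r^{1-\delta}M^3\lesssim\sum_{i=0}^mp^i(MM_i)^2 .
\]
So $M_i^2\gtrsim r^{-\delta}p^{m-i}M$ for some $i$. Since $M_i\lesssim\min\{M,p^{m-i}\}$, the lemma follows on letting $\delta\to0$ slowly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pp}}
Take a sequence of counterexamples. Let $E$ be the set being counted, and put $\tau=\lfloor\eps k\rfloor$, so that $p^\tau\lesssim1$. We may assume that either $k\to\infty$, or $k$ is constant and $\tau=0$.

By Lemma \ref{lem:hensel}, three coordinates of a point of $E$ leave $\lesssim1$ choices for the fourth. So $|E|$ is $\lesssim$ the product of any three $n_i$. Since $|E|\gtrsim(\prod n_i)^{3/4}$, all $n_i$ are $\approx n:=n_1$, and $|E|\approx n^3$. Each coordinate takes $\approx n$ values on $E$.

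\emph{Step 1: regularization.} For $a\in E$, consider the number of elements of $B_i$ congruent to $a_i$ modulo $p^j$. Round its logarithm to base $q$ down to a multiple of $1/\log\log q$. This gives a monotone sequence in $j$, and there are $\lesssim1$ such sequences. So after shrinking $E$, these numbers are $\approx n/N_i(j)$, with $N_i(j)$ independent of $a$.

Call a class \emph{occupied}, in coordinate $i$, if it contains the $i$th coordinate of a point of $E$. There are $\approx N_i(j)$ occupied classes modulo $p^j$. For $j'\ge j$, each contains $\lesssim N_i(j')/N_i(j)$ occupied classes modulo $p^{j'}$.

A \emph{$j$-cell} is a class of $\Z^4$ modulo $p^j$ that meets $E$. By Lemma \ref{lem:hensel}, three coordinates of a $j$-cell leave $\lesssim1$ choices for the fourth. So the number of $j$-cells is $\lesssim$ the product of any three $N_i(j)$. Each $j$-cell contains $\lesssim n^3/(N_i(j)N_{i'}(j)N_{i''}(j))$ points of $E$, for any three distinct indices. Comparing with $|E|\approx n^3$, we see that all four $N_i(j)$ are $\approx N(j):=N_1(j)$, and that there are $\approx N(j)^3$ $j$-cells. Moreover, for $j\le j'$,
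\begin{equation}\label{eq:N}
p^{\kappa j}\lesssim N(j)\lesssim N(j')\lesssim p^{j'-j}N(j),\quad N(0)\approx1,\quad N(k)\approx n\le q^{1-\kappa}.
\end{equation}

\emph{Step 2: cells with many slopes.} Fix $\tau<j<j'\le k$, and put $m=j'-j$ and $M=N(j')/N(j)$. A $j$-cell contains $\lesssim M^3$ $j'$-cells. Hence $\approx N(j)^3$ of the $j$-cells contain $\approx M^3$. By pigeonhole there is a family $\Theta$ of $\gtrsim N(j)$ such cells, with representatives $c=(c_1,\dots,c_4)$, on which $c_1$, $c_2$, $v_1=v(H_1(c))$ and $v_2=v(H_2(c))$ are constant. Note that $v(\Omega_H(c))\le\tau$.

Let $S_i\subseteq\Z/p^m\Z$ consist of those $u$ for which the class of $c_i+p^ju$ modulo $p^{j'}$ is occupied. Then $|S_i|\approx M$, and $S_1,S_2$ do not depend on the cell. The \emph{slope} of a cell is the $p$-adic unit $t=p^{v_1-v_2}H_2(c)/H_1(c)$. We claim that for $i\le j$,
\begin{equation}\label{eq:slopes}
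\text{any class modulo $p^i$ contains a proportion $\lesssim1/N(i)$ of the slopes.}
\end{equation}
We may assume $i>\tau$. If $t\equiv t_0\pmod{p^i}$, then $(c_3,c_4)$ solves
\[
H\equiv0\pmod{p^{i-\tau}},\qquad p^{v_1}H_2-t_0p^{v_2}H_1\equiv0\pmod{p^i}.
\]
The Jacobian in $(x_3,x_4)$ is congruent to $\pm p^{v_1}\Delta_H/H_1$ modulo $p^i$, so its valuation is at most $\tau$. By Lemma \ref{lem:hensel}, $c_3$ lies in $\lesssim1$ classes modulo $p^i$. This leaves $\lesssim N(j)/N(i)$ cells, which proves \eqref{eq:slopes}.

\emph{Step 3: linearization.} Assume also that $j'\le\min\{2j,k-\tau\}$, and that $m/k$ is bounded away from zero. We claim that for some $0\le i\le m$,
\begin{equation}\label{eq:window}
N(j+i)\approx N(j)\quad\text{and}\quad N(j')\approx p^{m-i}N(j).
\end{equation}
By Taylor expansion, each cell of $\Theta$ gives $\gtrsim M^3$ solutions in $\prod S_i$ of a linear congruence
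\[
H_1(c)u_1+\dots+H_4(c)u_4\equiv\text{const}\pmod{p^m}.
\]
Fix a popular value of $u_4$. Multiplication by $H_i(c)$ is at most $p^\tau$-to-one. So for $\gtrsim M^2$ pairs $(u_1,u_2)$, the sum $H_1(c)u_1+H_2(c)u_2$ lies in a set of size $\lesssim M$. By Cauchy--Schwarz, $\mathsf E_t(p^{v_1}S_1,p^{v_2}S_2)\gtrsim M^3$.

By \eqref{eq:N} and \eqref{eq:slopes}, Lemma \ref{lem:lin} applies. As $p^{v_2}\lesssim1$, it gives $i$ such that $M\approx p^{m-i}$ and $S_2$ has $\gtrsim M$ elements in one class modulo $p^i$. Such a class has $\lesssim N(j')/N(j+i)$ elements of $S_2$. This proves \eqref{eq:window}.

\emph{Step 4: the case $k\to\infty$.} By \eqref{eq:N}, along a subsequence $\log_qN(\lfloor xk\rfloor)$ converges uniformly to a Lipschitz function $f(x)$ on $[0,1]$. It satisfies $f(0)=0$, $f(x)\ge\kappa x$ and $f(1)\le1-\kappa$. By \eqref{eq:window}, on every interval $[x,x']$ with $0<x<x'\le2x$ and $x'<1$, the function $f$ is first constant and then has slope $1$. Either part may be empty. So $f$ is convex with slopes in $\{0,1\}$, that is, $f(x)=\max\{0,x-x_0\}$ for some $x_0\ge0$. The lower bound forces $x_0=0$, and then $f(1)=1$. This is a contradiction.

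\emph{Step 5: the case of constant $k$.} Now $\tau=0$, so $\Omega_H$ is a unit on $E$. We show by induction that $N(j)\approx p^j$ for $1\le j\le k$, which contradicts \eqref{eq:N}.

Theorem \ref{thm:inc}(1), applied to the $1$-cells, gives $N(1)^3\lesssim N(1)^{8/3}+N(1)^4/p$. As $N(1)\gtrsim p^\kappa$, we get $N(1)\approx p$.

Suppose the claim holds up to $j<k$. By \eqref{eq:window} with $m=1$, along a subsequence either $N(j+1)\approx p^{j+1}$, as wanted, or $N(j+1)\approx N(j)$. Assume the latter. Call a set of residues modulo $p^2$ \emph{separated} if its elements are distinct modulo $p$.

If $j=1$, then in each coordinate the occupied classes modulo $p^2$ split into $\lesssim1$ separated sets. Some product of four such sets contains $\gtrsim p^3$ of the $2$-cells. But Theorem \ref{thm:inc}(2) allows only $O(p^{8/3})$.

If $j\ge2$, apply Step 2 with $(j-1,j+1)$ in place of $(j,j')$. Then $M\approx p$, and each $S_i\subseteq\Z/p^2\Z$ splits into $\lesssim1$ separated sets. By \eqref{eq:slopes} we can choose $\gtrsim p$ cells of $\Theta$ with distinct slopes modulo $p$. In each, fix $u_4$ and a separated part of $S_3$ so as to keep $\gtrsim p^2$ of the $(j+1)$-cells. For $u_3$ in that part, consider
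\[
h(u_1,u_2)=p^{1-j}H(c+p^{j-1}u).
\]
This is an integer polynomial of degree at most $d$, and the $(j+1)$-cells give zeros of $h$ modulo $p^2$. Modulo $p$ it is $H_1(c)u_1+H_2(c)u_2+H_3(c)u_3+\text{const}$. After dividing by the unit $H_2(c)$, these polynomials are therefore lifts of pairwise distinct nonvertical lines in $\F_p^2$. They have $\gtrsim p^3$ incidences with the product of suitable separated parts of $S_1$ and $S_2$. This contradicts Theorem \ref{thm:inc}(2) for the family of lines. \qed

\section{Main theorem for an arbitrary modulus}\label{sec:all}

\subsection{Reduction to arity four}

\begin{lem}\label{lem:special}
Assume that $F$ is not special.
\begin{enumerate}
\item If $s\ge4$, then for some choice of four of the variables, the polynomial $\Omega_F$ formed in those variables is coprime to $F$.
\item If $s=3$, write $F=F(x,y,z)$ and $\Pi=F_xF_yF_z$. There are $H\in\Z[x_1,x_2,y_1,y_2]$ coprime to $\Omega_H$, and integers $c,l\ge1$, such that
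\[
c\,\big(\Pi(x_1,y_1,z)\Pi(x_2,y_2,z)\big)^lH\in\big(F(x_1,y_1,z),F(x_2,y_2,z)\big)
\]
in $\Z[x_1,x_2,y_1,y_2,z]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work near a point $a\in Q$ at which all the partial derivatives $F_i$ are nonzero. Suppose every choice fails. By \eqref{eq:curv}, $F_l/F_m$ is then killed on $Q$ by all fields $F_j\partial_i-F_i\partial_j$ with $i,j\notin\{l,m\}$. So it is locally a function $r_{lm}(x_l,x_m)$.

Any three coordinates are independent on $Q$, so $r_{lm}r_{mi}=r_{li}$ holds identically. Put $g_l(x_l)=r_{l1}(x_l,a_1)$ for $l\ne1$, and $g_1(x_1)=r_{12}(x_1,a_2)g_2(a_2)$. The identities give $r_{lm}=g_l/g_m$. Hence $\sum g_i(x_i)\,dx_i=0$ on $Q$, and integrating shows that $F$ is special.

(2) Let $X\subseteq\C^5$ be defined by $F(x_i,y_i,z)=0\ne\Pi(x_i,y_i,z)$ for $i=1,2$. Locally $X$ is given by $y_i=\phi_i(x_i,z)$, where the partial derivatives of $\phi_i$ are nonzero. So $X$ is smooth, and forgetting $z$ immerses it in $\C^4$. Let $H\in\Z[x,y]$ be a reduced equation for the closure of the image. The ideal membership follows from the Nullstellensatz, since the two equations define $X$ as a reduced scheme.

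The tangent hyperplane to a local piece of the image is
\[
(dy_1-\phi_{1,x}\,dx_1)/\phi_{1,z}=(dy_2-\phi_{2,x}\,dx_2)/\phi_{2,z},
\]
so all four partial derivatives of $H$ are generically nonzero. Put $\psi_i=\phi_{i,z}/\phi_{i,x}$. Suppose $\Delta_H$ vanishes on a piece. By \eqref{eq:curv}, with $x$ and $y$ exchanged, $\psi_2(x_2,z)/\psi_1(x_1,z)$ does not depend on $z$. Then $\partial_z\log\psi_1$ does not depend on $x_1$, so $\psi_1=A(x_1)B(z)$. Thus $\phi_1$ is a function of $\int dx_1/A+\int B\,dz$, and $F$ is special.
\end{proof}

Suppose now that Theorem (C) fails, and take a sequence of counterexamples. We have $\gtrsim n^{s-1}$ zeros of $F$ with distinct projections to the first $s-1$ coordinates. In particular $|A_i|\approx n\lesssim q$ for $i<s$. By (i), for every $m\mid q$ and $i<s$,
\begin{equation}\label{eq:nc}
\text{each class modulo $m$ contains $\lesssim m^{-\kappa}n$ elements of $A_i$.}
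\end{equation}
Let $\omega=o(\log q)$ be the number of primes dividing $q$. Both $C^\omega$, for constant $C$, and the number of divisors of $q$ are $\lesssim1$.

\begin{lem}\label{lem:sublevel}
Let $R$ be a fixed nonzero integer polynomial in $t$ variables, each ranging over one of $A_1,\dots,A_{s-1}$. Any set of $\gtrsim n^t$ tuples has a subset of size $\gtrsim n^t$ on which $\gcd(R,q)$ is constant and $\lesssim1$.
\end{lem}

\begin{proof}
It suffices to show that for each fixed $\eta>0$ there is $c>0$ such that $\gcd(R,q)\ge q^\eta$ for $\lesssim n^tq^{-c}$ tuples. We use induction on $t$, the case $t=0$ being clear. We may assume that $R$ has degree $\delta\ge1$ in the last variable, with leading coefficient $R_0$. By induction we need only consider values of the other variables with $\gcd(R_0,q)<q^{\eta/2}$.

Fix such values and a divisor $m\ge q^\eta$ of $q$. If $p^k\,\|\,m$ and $p^k\mid R(a)$, then $v(a-\xi)\ge(k-v(R_0))/\delta$ for one of the $\delta$ roots $\xi\in\overline{\mathbb Q}_p$. So the solutions of $m\mid R(a)$ lie in at most $\delta^\omega$ classes modulo a divisor of size at least $q^{\eta/2\delta}$. Apply \eqref{eq:nc} and sum over $m$.
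\end{proof}

\begin{lem}\label{lem:four}
There are a polynomial $H\in\Z[x_1,\dots,x_4]$ of bounded degree $d$, sets $B_1,\dots,B_4$ among the $A_i$ with $B_1$ admissible, a divisor $g\lesssim1$ of $q$, and a set $E\subseteq\prod B_i$ of size $\gtrsim n^3$, such that
\[
q\mid gH(a)\quad\text{and}\quad\gcd(\Omega_H(a),q)\mid g\qquad\text{for all }a\in E.
\]
\end{lem}

\begin{proof}
Let $s\ge4$. The ideal $(F,\Omega_F)$ from Lemma \ref{lem:special}(1) contains a nonzero integer polynomial $R$ that is free of $x_s$. At a zero of $F$, $\gcd(\Omega_F,q)$ divides $R$. Apply Lemma \ref{lem:sublevel} to $R$, and then fix the other $s-4$ variables at popular values. By the symmetry of $\Omega$, we can arrange that $B_1$ is one of $A_1,\dots,A_{s-1}$.

Let $s=3$. In the same way we find $\gtrsim n^2$ zeros on which $\gcd(\Pi,q)$ divides a fixed number $\lesssim1$. By Lemma \ref{lem:hensel} and the Chinese remainder theorem, two coordinates of such a zero leave $\lesssim1$ choices for the third. By Cauchy--Schwarz, $\gtrsim n^3$ pairs of these zeros share their $z$-coordinate. They give $\gtrsim n^3$ quadruples $(x_1,x_2,y_1,y_2)\in A_1^2\times A_2^2$, and $(x_1,x_2,y_1)$ leaves $\lesssim1$ choices for $y_2$.

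By Lemma \ref{lem:special}(2), these quadruples satisfy $q\mid g_1H$ for some fixed $g_1\lesssim1$. Take a nonzero $R\in(H,\Omega_H)$ that is free of $y_2$. Then $\gcd(\Omega_H,q)$ divides $g_1\gcd(R,q)$. Apply Lemma \ref{lem:sublevel} to $R$.
\end{proof}

As before, three coordinates of a point of $E$ leave $\lesssim1$ choices for the fourth. So $|B_i|\approx n$, and each coordinate takes $\approx n$ values on $E$.

\subsection{Proof of Theorem (C)}
Let $\eps_1<1$ be given by Theorem \ref{thm:pp} for $d$ and $\kappa/2$. It stays fixed along the sequence. For $m\mid m'\mid q$ and $a\in E$, let $\nu_i(m'\mid m)$ be the proportion of the elements of $B_i$ congruent to $a_i$ modulo $m$ that are also congruent to $a_i$ modulo $m'$.

\emph{Selecting primes.} For each $a\in E$, go through the prime powers $p^k\,\|\,q$ in increasing order of $p$. Let $m_p$ be the product of those selected before $p$. \emph{Select} $p^k$ if
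\[
\nu_1(m_pp^j\mid m_p)\le p^{-\kappa j/2}\qquad\text{for all }\eps_1k\le j\le k .
\]
In that case record, for each $i$, the least power of two $n_{p,i}$ with $\nu_i(m_pp^k\mid m_p)\ge1/n_{p,i}$. Otherwise record a value $j_p$ of $j$ for which the inequality fails.

We have $\prod_pn_{p,i}\le2^\omega q$. Since $\omega=o(\log q)$, there are $\lesssim1$ possible records. Shrink $E$ so that the record is constant. Let $m$ be the product of all selected prime powers, a unitary divisor of $q$, and put $n_i=\prod_pn_{p,i}$. For $a\in E$, the class of $a_i$ modulo $m$ contains $\approx n/n_i$ elements of $B_i$.

\emph{The divisor $m$ is large.} Let $m'=\prod p^{j_p}$, over the unselected primes, so that $m'\ge(q/m)^{\eps_1}$. Given $a_1$ modulo $m$, there are at most $p^{\kappa j_p/2}$ possibilities for $a_1$ modulo $p^{j_p}$. So the first coordinates of $E$ lie in at most $m\,m'^{\kappa/2}$ classes modulo $m'$. By \eqref{eq:nc} we get $m\gtrsim m'^{\kappa/2}$. Hence $m\gtrsim q^{\eps_1\kappa/4}$.

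\emph{Counting modulo $m$.} A class of $\Z^4$ modulo $m$ contains $\lesssim n^3/(n_in_{i'}n_{i''})$ points of $E$, for any three distinct indices. So $E$ meets $\gtrsim(n_1n_2n_3n_4)^{3/4}$ classes modulo $m$.

For an upper bound, fix a selected $p^k$ and a class modulo $m_p$. The points of $E$ in this class reduce modulo $p^k$ into a grid with sides of size at most $n_{p,i}$. For $\eps_1k\le j\le k$, the first side has at most $p^{-\kappa j/2}n_{p,1}$ elements in any class modulo $p^j$. By Lemma \ref{lem:hensel}, the number of reductions is at most
\[
d\,p^{3v(g)}(n_{p,1}n_{p,2}n_{p,3}n_{p,4})^{3/4}.
\]
Call $p^k$ \emph{sparse} if $p^k\ge1/\eps_1$, $v(g)\le\eps_1k$ and $n_{p,1}\le p^{(1-\kappa/2)k}$. For sparse $p^k$, Theorem \ref{thm:pp} replaces the factor $d\,p^{3v(g)}$ by $p^{-\eps_1k}$.

Multiply these bounds over the selected primes. Since $d^\omega g^3\lesssim1$, comparison with the lower bound shows that the product of the sparse prime powers is $\lesssim1$. The prime powers with $p^k<1/\eps_1$ or $v(g)>\eps_1k$ also have product $\lesssim1$. All remaining selected ones satisfy $n_{p,1}>p^{(1-\kappa/2)k}$. Therefore $n_1\gtrsim m^{1-\kappa/2}$.

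The first coordinates of $E$ meet $\approx n_1$ classes modulo $m$. As $m$ is a unitary divisor and $m\gtrsim q^{\eps_1\kappa/4}$, condition (ii) gives $n_1\lesssim m^{1-\kappa}$. This is a contradiction. \qed

\subsection{Proof of Theorem (B)}
We may assume that $p$ is large in terms of $F$, since each $A_i$ has at most $p$ elements. Then the coprime pairs in Lemma \ref{lem:special} stay coprime modulo $p$, and $p\nmid c$. We use the standard fact that two coprime polynomials of bounded degree in $t$ variables have $O(n^{t-2})$ common zeros on a grid with sides at most $n$.

Let $s\ge4$. The grid injects into $\F_p^s$, so $O(n^{s-2})$ zeros have $p\mid\Omega_F$. For the others, fix the remaining $s-4$ variables and apply Theorem \ref{thm:inc}(2). This gives $O(n^{s-4}n^{8/3})$ zeros.

Let $s=3$. Discard the $O(n)$ zeros with $p\mid\Pi$, and let $I$ be the number that remain. At least $I^2/n$ pairs of them share their $z$-coordinate. Each pair gives a zero of $H$ modulo $p^2$ in $A_1^2\times A_2^2$, and each such zero arises $O(1)$ times. As in the case $s=4$, $H$ has $O(n^{8/3})$ zeros there. So $I=O(n^{11/6})$. \qed

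\subsection{Discussion and some applications}
Theorem (C) contains an Elekes--R\'onyai theorem modulo $q$.

\begin{cor}
Let $f\in\Z[x,y]$ involve both variables, and assume that $z-f(x,y)$ is not special. For every $\kappa>0$ there is $\eps>0$ such that, for $q\ge1/\eps$, all $(n,\kappa,\eps)$-admissible sets $A,B\subseteq\Z/q\Z$ of size $n\ge1$ satisfy $|f(A,B)|\ge q^{\eps/3}n$.
\end{cor}

\begin{proof}
The sets $A$ and $B$ are also $(n',\kappa,\eps)$-admissible for $n'=q^{\eps/3}n$. If $|f(A,B)|\le n'$, Theorem (C) gives $n^2\le n'^2q^{-\eps}<n^2$.
\end{proof}

Theorem \ref{thm:inc}(2) also bounds the Teichm\"uller points on a curve. For $u+v=1$ the following is the estimate behind Heath-Brown's bound for Heilbronn's sum \cite{HB}.

\begin{cor}
Let $f\in\Z[u,v]$ be irreducible over $\C$, with at least three monomials. Then $f(u,v)=0$ has $O_f(p^{2/3})$ solutions in $\Z/p^2\Z$ with $u^{p-1}=v^{p-1}=1$.
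\end{cor}

\begin{proof}
The function $\gamma=uf_u/vf_v$ is nonconstant on the curve. Otherwise the exponents of $f$ would lie on a line, and $f$ would be a binomial. Put $H=f(x_1y_1,x_2y_2)$, for which $\mu=\gamma\,y_2/y_1$. Let $T$ be the group of $(p-1)$th roots of unity modulo $p^2$. For large $p$, by \eqref{eq:curv}, all but $O_f(1)$ solutions give $(p-1)^2$ regular incidences each in $T^2\times T^2$. There are $O_f(p^{8/3})$ such incidences in all.
\end{proof}

\begin{prob}\label{prob}
Can condition (ii) of Definition \ref{def:adm} be replaced by $|A|\le q^{1-\kappa}$ in Theorem (C)?
\end{prob}

The first case we cannot treat is $q=p\ell$, with $p$ and $\ell$ distinct primes of nearly equal size, and each $A_i$ the graph of an injection from $\F_p$ to $\F_\ell$. One would have to show that no such injections carry $p^{s-1-o(1)}$ zeros of $F$ to zeros of $F$.

\end{document}
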